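\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bbg}{\mathbf{g}}
\newcommand{\bbphi}{\mathbf{\Phi}}
\newcommand{\bbpsi}{\mathbf{\Psi}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title[An elementary proof of dynamical Bogomolov in families]{An elementary proof of the dynamical Bogomolov theorem for families of split rational maps}
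\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mavraki and Schmidt established a uniform and a relative form of the dynamical Bogomolov conjecture for split rational maps depending on one parameter. We give a short proof of both, and remove one isotriviality hypothesis from the relative form. The arithmetic consists of the product formula, applied to two explicit determinants, and of Siegel's lemma. No equidistribution theorem, arithmetic intersection theory or earlier case of the Manin--Mumford or Bogomolov conjectures is used. From dynamics we need Levin's theorem on symmetries of Julia sets and Baker's theorem on points of height zero over a function field.
\end{abstract}
\maketitle

\section{Introduction}

Zhang's dynamical Bogomolov conjecture predicts that points of small canonical height are Zariski dense in a subvariety only when the dynamics forces them to be. For split maps of $\bP_1^\ell=(\bP^1)^\ell$ this was proved by Ghioca, Nguyen and Ye \cite{GNY1,GNY2} and by Mavraki, Schmidt and Wilms \cite{MSW}. One then asks how the bounds depend on the map and the subvariety. For example, DeMarco, Krieger and Ye \cite{DKY} conjectured that two rational maps of degree $d$ share either all of their preperiodic points or a number bounded in terms of $d$. Mavraki and Schmidt \cite{MS} answered such questions for one-parameter families. This article gives a new proof of their two main results, Theorems \ref{uniform} and \ref{relative} below.

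\subsection{Setup}
Let $B$ be a smooth irreducible projective curve over $\Qbar\subset\bC$ and put $K=\Qbar(B)$. Irreducible always means geometrically irreducible. Fix $d\ge2$. A \emph{split endomorphism} of $\bP_1^\ell$ over $K$ is a map $\bbpsi=(\bbf_1,\dots,\bbf_\ell)$ acting coordinatewise by rational functions $\bbf_i\in K(z)$ of degree $d$. We call $\bbf_i$ \emph{isotrivial} if it is conjugate over $\Kbar$ to an element of $\Qbar(z)$, and $\bbpsi$ \emph{isotrivial-free} if no $\bbf_i$ is isotrivial.

We work over a dense open set $B_0\subset B$ on which the maps under consideration keep their degree and the curves remain irreducible of the same bidegree. The closure of $\bX\subset\bP_1^\ell$ in $B_0\times\bP_1^\ell$ is written $\cX$, and a subscript $t$ denotes specialization at $t\in B_0$. For an algebraic point $Q=(t,z_1,\dots,z_\ell)$ we put
\[
\hat h_\Psi(Q)=\hat h_{\Psi_t}(z_1,\dots,z_\ell)=\sum_{i=1}^\ell\hat h_{f_{i,t}}(z_i),
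\]
a sum of Call--Silverman canonical heights.

\subsection{The uniform and the relative theorem}
The curves that have to be excluded are the following.

\begin{definition}[\cite{MS}]\label{special}
Work over an algebraically closed field of characteristic zero. A rational map $f$ of degree $d$ is \emph{exceptional} if $f\circ q_f=q_f\circ\varphi_f$, where $\varphi_f$ is a self-isogeny of a group $G_f$ that is $\mathbb G_m$ or an elliptic curve, and $q_f:G_f\to\bP_1$ is dominant. Otherwise $f$ is \emph{ordinary}. An irreducible curve $C\subset\bP_1^2$ is \emph{weakly $(f,g)$-special} in each of these cases:
\begin{enumerate}
\item one coordinate is constant on $C$;
\item $C$ is $(f,g)$-preperiodic;
\item $f$ and $g$ are exceptional, and $C\cap\operatorname{Im}(q)=q(H)$ for $q=(q_f,q_g)$ and a coset $H$ of an algebraic subgroup of $G_f\times G_g$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.4]{MS}}]\label{uniform}
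Let $\bbphi=(\bbf,\bbg)$ be a split endomorphism of $\bP_1^2$ and $\bc\subset\bP_1^2$ an irreducible curve, both over $K$. If $\bc$ is not weakly $\bbphi$-special, then there are $\epsilon,M>0$ such that all but finitely many $t\in B_0(\Qbar)$ satisfy
\begin{equation}\label{count}
\#\{z\in\cC_t(\Qbar):\hat h_{\Phi_t}(z)<\epsilon\}\le M.
\end{equation}
For these $t$ the curve $\cC_t$ thus has at most $M$ preperiodic points.
\end{theorem}

\begin{theorem}\label{relative}
Let $\bbphi$ and $\bc$ be as in Theorem \ref{uniform}. Let $\bbpsi$ be an isotrivial-free split endomorphism of $\bP_1^\ell$, $\ell\ge1$, and $\bX\subset\bP_1^\ell$ an irreducible subvariety, both over $K$. If $\bX$ is not $\bbpsi$-preperiodic, then for some $\epsilon>0$ the set
\[
\{(P,Q)\in(\cC\times_{B_0}\cX)(\Qbar):\hat h_\Phi(P)+\hat h_\Psi(Q)<\epsilon\}
\]
is not Zariski dense in $\cC\times_{B_0}\cX$.
\end{theorem}

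This is \cite[Theorem 1.8]{MS}, except that there $\bbphi$ is also required to be isotrivial-free.

\subsection{Earlier proofs}
The argument of \cite{MS} starts from a geometric Bogomolov theorem, which is deduced from \cite{GNY1,GNY2,MSW} and Raynaud's theorem. It then applies a height inequality and the equidistribution theorem of Yuan and Zhang \cite{YZ} on quasi-projective varieties. Slicing of currents and a local Hodge index theorem give an equality of measures on a fiber. That equality is analyzed with the ergodic method of Levin and Przytycki \cite{LP}. DeMarco and Mavraki \cite[Theorem 5.1]{DM24} extended and simplified the equidistribution step, still relying on \cite{YZ}. Other rigidity theorems for the measures are proved in \cite{DFG,JX1}.

Much more is now known over bases of higher dimension. Ji and Yap \cite{JY} obtain bounds depending only on degrees, using non-archimedean rigidity, degenerations along ultrafilters and a quantitative form of Zhang's inequality. DeMarco and Mavraki \cite{DM26} combine that rigidity theorem with \cite{MS,YZ} and obtain relative statements too. Both papers settle the conjecture of \cite{DKY}. Ji and Xie \cite{JX2} prove the relative Bogomolov conjecture for ordinary split maps by means of a relative ergodic theory and equidistribution. We do not recover these extensions. Our purpose is to show that the theorems of \cite{MS} need none of this machinery.

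\subsection{A discussion of the proof}
There are four steps.

First, suppose that the equilibrium measures of $f$ and $g$ induce the same probability measure on a complex curve. We renormalize a branch of the curve at a repelling periodic point of $f$, as in \cite{Levin,GNY1}. In \cite{GNY1} the corresponding point must be preperiodic for $g$, and ergodic theory enters \cite{MS} in order to do without this hypothesis. We observe that the renormalized maps form a compact family in any case, because they all pull $\mu_g$ back to the same measure. The device of normalizing lifts by the escape rate is borrowed from the study of Fatou sets in projective space \cite{Ueda}.

Second, we prove Theorem \ref{uniform} for parameters of bounded height. We evaluate monomials in the iterates of $f$, and then of $g$, at many small points of $\cC_t$. The product of the two determinants is so small at most conjugates of $t$ that the product formula fails. These monomials are due to Baker \cite{Baker1}; see \cite{Looper,Yap} for higher dimensions. Comparing a determinant with a sum of Green functions is an idea familiar from \cite{Faltings}. The control of the conjugates of $t$ is a form of the Masser--Zannier lemma used in \cite[\S4]{MS}.

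Third, we show that a hypersurface of geometric height zero has slices of height zero above preperiodic points. This was proved in \cite[\S3]{MSW} by equidistribution, and a related lemma in \cite[\S9]{JX2} rests on a Hodge--Riemann relation. Here it follows by counting the zeros and poles of one auxiliary function. With reductions like those of \cite{GNY2}, the geometric Bogomolov theorem then becomes a consequence of the first two steps.

Fourth, we prove one inequality between the heights of $r+1$ functions on a variety of dimension $r$. It is a crude version in several variables of the quasi-equivalence of heights on a curve, which Habegger \cite{Habegger} also treats with Siegel's lemma. One application bounds the height of the parameter. A second shows that, if Theorem \ref{relative} failed, a single fiber $\cC_t$ would carry infinitely many small points. So the relative theorem is deduced from the uniform one, which reverses the order of \cite{MS}.

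\subsection{Structure of the paper}
Section \ref{prelim} states the results we quote and proves two lemmas on degrees. The first two steps occupy \S\ref{measures} and \S\ref{bounded}. The geometric Bogomolov theorem and the height inequalities are in \S\ref{geometric}, and \S\ref{final} proves the main theorems.

\section{Preliminaries}\label{prelim}

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height on projective space. Fix a non-constant $w\in K$ and put $h(t)=h(w(t))$ for $t\in B(\Qbar)$. Given $\bbf\in K(z)$ of degree $d$, Call and Silverman \cite[Theorem 3.1]{CS} provide a constant $c$ such that
\begin{equation}\label{CS}
|h(f_t^n(z))-d^n\hat h_{f_t}(z)|\le c(1+h(t))
\end{equation}
for all $t\in B_0(\Qbar)$, $z\in\bP_1(\Qbar)$ and $n\ge0$. Their statement is the case $n=0$, which we have applied to $f_t^n(z)$.

\begin{theorem}[Baker {\cite[Corollary 1.8]{Baker2}}]\label{baker}
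Let $\bbf\in K(z)$ be non-isotrivial of degree $d$, and view $b\in\bP_1(K)$ as a map $B\to\bP_1$. If $d^{-n}\deg\bbf^n(b)\to0$, then $b$ is preperiodic.
\end{theorem}

\begin{theorem}[Siegel's lemma \cite{BV}]\label{siegel}
Let $k$ be a number field and $E\subset\Qbar^n$ a non-zero subspace defined over $k$. If $E$ is cut out by linear forms over $\Qbar$ of height at most $\eta$, then it contains a non-zero vector of height at most
\[
\frac{n-\dim E}{\dim E}\Bigl(\eta+\frac12\log n\Bigr)+c_k,
\]
where $c_k$ depends only on $k$.
\end{theorem}

The usual formulation gives the bound $h(E)/\dim E+c_k$; see \cite[\S\S2.8--2.9]{BG}. The height $h(E)$ equals that of the annihilator of $E$, which is at most the sum of the Euclidean heights of any basis over $\Qbar$.

\subsection{Complex dynamics and potentials}\label{complex}
We normalize $dd^c\log|z|=\delta_0$. Let $f\in\bC(z)$ have degree $d$. Its equilibrium measure $\mu_f$ has no atoms, has support the Julia set $J_f$, and satisfies $f^*\mu_f=d\cdot\mu_f$. The escape rate $E_f$ of a homogeneous lift of $f$ is continuous on $\bC^2\setminus\{0\}$ and satisfies $E_f(\alpha Z)=E_f(Z)+\log|\alpha|$. In particular $E_f-\log\|\cdot\|$ is bounded. If $\tilde\sigma$ is a holomorphic lift to $\bC^2\setminus\{0\}$ of a map $\sigma$ to $\bP_1$, then $\sigma^*\mu_f=dd^c(E_f\circ\tilde\sigma)$.

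The next statement is the measure-preserving case of Levin's theorem. The maps it excludes are identified with the exceptional ones in \cite{DH}.

\begin{theorem}[Levin \cite{Levin}]\label{levin}
Let $g$ be ordinary and $D$ a disc centered on $J_g$. A normal family of holomorphic maps $\sigma:D\to\bP_1$ with $\sigma^*\mu_g=\mu_g|_D$ and with no constant limit function is finite.
\end{theorem}

An exceptional map is conjugate to a power map, to a Chebyshev polynomial up to sign, or to a Latt\`es map. We use the following features of the standard models \cite{Milnor}. The map $q_f$ is finite onto its image, which contains $J_f$. Let $\theta_f:\bC\to\bP_1$ be its composition with the universal covering of $G_f$, taken to be $e^{iz}$ for $\mathbb G_m$. Then $\theta_f^*\mu_f$ is a positive multiple of area if $G_f$ is elliptic, and of length on $\bR$ otherwise. The models exist over any algebraically closed field of definition of $f$, and being weakly special is unaffected by extending such a field. If $\bbf\in K(z)$ is exceptional and not isotrivial, then $G_\bbf$ is an elliptic curve with non-constant $j$-invariant, so $\varphi_\bbf$ is multiplication by an integer $\pm\sqrt d$.

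Finally, let $\mu$ be a probability measure with continuous local potentials on a compact Riemann surface $S$. Its Green function $\Gamma:S\times S\to[-\infty,\infty)$ is continuous and symmetric, with $dd^c\Gamma(\cdot,\zeta)=\delta_\zeta-\mu$ and $\int\Gamma(\cdot,\zeta)\,d\mu=0$. The classical energy principle, for which see \cite{BR}, says that
\begin{equation}\label{energy}
\iint\Gamma\,d\nu\,d\nu<0\quad\text{for every probability measure }\nu\ne\mu.
\end{equation}

\subsection{Degrees}

\begin{lemma}\label{digits}
Let $f$ be a rational function of degree $d$ over a field $L$. The products $\prod_{i=0}^{n-1}f^i(x)^{e_i}$ with $0\le e_i<d$ form a basis of $L(x)$ over $L(f^n(x))$.
\end{lemma}

\begin{proof}
The powers $f^i(x)^e$ with $0\le e<d$ are a basis of $L(f^i(x))$ over $L(f^{i+1}(x))$. Multiply these bases.
\end{proof}

Let $V$ be an irreducible variety of dimension $r$ over $\Qbar$. For rational functions $u_1,\dots,u_r$ on $V$, write $[u_1,\dots,u_r]_V$ for the degree of the rational map $V\dashrightarrow\bP_1^r$ that they define. It is zero if this map is not dominant. Abbreviate $u_2,\dots,u_r$ by $*$. If these are algebraically independent, then $\Qbar(V)$ is a function field in one variable over $\Qbar(*)$, and $[u,*]$ is the Weil height of $u$ in that field. It counts the poles of $u$, or its zeros if $u\neq0$, with multiplicities and residue degrees. Hence
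\begin{equation}\label{multilinear}
[A(v_1,\dots,v_n),*]\le[v_1,*]+\dots+[v_n,*]
\end{equation}
for every polynomial $A$ over $\Qbar$ of degree at most one in each variable.

Suppose that $V$ dominates $B$. Then $[a,*]=(\deg a/\deg w)[w,*]$ for $a\in K$. Over a function field, a rational map multiplies heights by its degree, with an error at most a multiple of the height of its coefficients. So for every non-constant $\bbf\in K(z)$ there is a constant $c$, depending only on $\bbf$ and $w$, with
\begin{equation}\label{functorial}
\bigl|[\bbf(u),*]-(\deg\bbf)[u,*]\bigr|\le c\,[w,*].
\end{equation}

\begin{lemma}\label{growth}
Let $(\bbf_1,\dots,\bbf_\ell)$ be a split endomorphism and $\bX\subset\bP_1^\ell$ an irreducible subvariety over $K$, with $r=\dim\cX\le\ell$. There is $\lambda\ge0$ such that on $\cX$, uniformly in $n_1,\dots,n_r\ge0$,
\begin{align*}
[w,\bbf_2^{n_2}(z_2),\dots,\bbf_r^{n_r}(z_r)]&=O(d^{n_2+\dots+n_r}),\\
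[\bbf_1^{n_1}(z_1),\dots,\bbf_r^{n_r}(z_r)]&=d^{n_1+\dots+n_r}\bigl(\lambda+O(d^{-n_1}+\dots+d^{-n_r})\bigr).
\end{align*}
The same holds, with its own $\lambda$, for any other choice of $r$ coordinates.
\end{lemma}

\begin{proof}
If $w$ occurs in $*$, the right side of \eqref{functorial} is zero. So the first bracket equals $d^{n_2+\dots+n_r}[w,z_2,\dots,z_r]$. By \eqref{functorial} again, raising $n_i$ by one changes the second bracket, divided by $d^{n_1+\dots+n_r}$, by $O(d^{-n_i})$. Now sum the geometric series.
\end{proof}

For a hypersurface we have $r=\ell$, and we call $\lambda=\lambda(\bX)$ its \emph{geometric height}. A finite extension of $K$ multiplies it by the degree of the extension, so the condition $\lambda(\bX)=0$ makes sense over $\Kbar$. For a point of $\bP_1$ it is the hypothesis of Theorem \ref{baker}.

\section{Equal measures and rigidity}\label{measures}

Let $\Phi=(f,g)$ be a pair of complex rational maps of degree $d$. Let $C\subset\bP_1^2$ be an irreducible curve on which the coordinates $x,y$ have degrees $d_1,d_2\ge1$. On its normalization $S$ consider the probability measures
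\[
\mu_1=x^*\mu_f/d_1,\qquad\mu_2=y^*\mu_g/d_2.
\]
We call $C$ \emph{balanced} if $\mu_1=\mu_2$. In that case every holomorphic map $s$ on a disc $D\subset\bP_1$ whose graph lies in $C$ satisfies
\begin{equation}\label{branch}
s^*\mu_g=(d_2/d_1)\,\mu_f|_D.
\end{equation}

\begin{lemma}\label{finite}
Let $g$ be ordinary and $\nu$ a non-zero measure on a disc $D$. Only finitely many holomorphic maps $\sigma:D\to\bP_1$ satisfy $\sigma^*\mu_g=\nu$.
\end{lemma}

\begin{proof}
Let $\sigma_0$ be one such map. Then $\nu$ has no atoms, so $\sigma_0$ is injective near some point of its support. Restrict to a neighborhood of this point and use $\sigma_0$ as a coordinate. By the identity theorem we may thus assume that $D$ is centered on $J_g$ and $\nu=\mu_g|_D$.

Lift each $\sigma$ to $\tilde\sigma:D\to\bC^2\setminus\{0\}$. The function $E_g\circ\tilde\sigma-E_g\circ\tilde\sigma_0$ is harmonic, so it equals $\log|\alpha|$ for a nowhere vanishing holomorphic $\alpha$. After dividing $\tilde\sigma$ by $\alpha$ we have
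\[
E_g\circ\tilde\sigma=E_g\circ\tilde\sigma_0.
\]
These lifts are locally uniformly bounded and bounded away from the origin. By Montel's theorem they form a normal family, and every limit satisfies the same equation. Hence the maps $\sigma$ form a normal family whose limits pull $\mu_g$ back to $\nu\ne0$. No limit is constant, and Theorem \ref{levin} applies.
\end{proof}

\begin{proposition}\label{rigidity}
If $C$ is balanced, then it is weakly $\Phi$-special. If $C$ is preperiodic, then it is balanced.
\end{proposition}

\begin{proof}
Let $C$ be balanced, and suppose first that one of the maps, say $g$, is ordinary. Choose a repelling periodic point of $f$, of period $p$, that is not a critical value of $x$. On a small disc $D$ about it we have a map $s$ with graph in $C$, and a branch $\beta:D\to D$ of $f^{-p}$. Put
\[
\sigma_n=g^{pn}\circ s\circ\beta^n:D\to\bP_1.
\]
Since $\beta^*\mu_f=d^{-p}\mu_f$, every $\sigma_n$ satisfies \eqref{branch}. By Lemma \ref{finite}, $\sigma_m=\sigma_n$ for some $m<n$. The graph of $\sigma_n$ lies in the irreducible curve $\Phi^{pn}(C)$, so $\Phi^{pm}(C)=\Phi^{pn}(C)$.

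Suppose next that both maps are exceptional. Near a general point of $J_f$ a branch $s$ lifts to a local biholomorphism $\tilde s$ with $\theta_g\circ\tilde s=s\circ\theta_f$. By \eqref{branch}, either $\tilde s$ multiplies area by a constant, or it maps a real interval into $\bR$ and multiplies length there by a constant. In both cases $\tilde s'$ is constant, so the graph of $\tilde s$ is part of a complex line. By the identity theorem, the image of the whole line in $G_f\times G_g$ lies in the curve $q^{-1}(C)$. This image is a coset of an abstract subgroup. Its Zariski closure $H$ is therefore a coset of a one-dimensional algebraic subgroup. As $q$ is finite onto its image, $q(H)=C\cap\operatorname{Im}(q)$.

For the second assertion, let $u_C$ be a continuous function on $S$ with $dd^cu_C=x^*\mu_f-(d_1/d_2)y^*\mu_g$. It is unique up to a constant. The ratio $d_1/d_2$ is the same for $C$ and $\Phi(C)$, so $u_{\Phi(C)}\circ\Phi-d\cdot u_C$ is constant. Thus passing from $C$ to $\Phi(C)$ multiplies $\max u_C-\min u_C$ by $d$. If $C$ is preperiodic, this forces $u_C$ to be constant.
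\end{proof}

\section{Uniformity for parameters of bounded height}\label{bounded}

\subsection{Two determinants}
Keep the notation of \S\ref{measures}. For $n\ge1$ put $N=d_1d_2d^n$. The $N$ monomials
\begin{equation}\label{monomials}
y^j\prod_{i=0}^nf^i(x)^{e_i},\qquad 0\le j<d_1,\quad 0\le e_0,\dots,e_{n-1}<d,\quad 0\le e_n<d_2,
\end{equation}
define a morphism $v_n:\bP_1^2\to\bP^{N-1}$. It is the map $(y,x,f(x),\dots,f^n(x))$ followed by Veronese and Segre maps. The powers $y^j$ are a basis of $\bC(C)$ over $\bC(x)$, so by Lemma \ref{digits} no hyperplane contains $v_n(C)$. A hyperplane pulls back to a divisor on $S$ of degree
\[
(d_1-1)d_2+d_1(d^n-1)+d_1(d_2-1)d^n=N-1+\gamma,\qquad\gamma=(d_1-1)(d_2-1).
\]
For $z=(z_1,\dots,z_N)\in C^N$ define, using arbitrary lifts and the Euclidean norm,
\[
\Delta_n(z)=\frac{|\det(v_n(z_1),\dots,v_n(z_N))|}{\|v_n(z_1)\|\cdots\|v_n(z_N)\|}.
\]
Hadamard's inequality gives $\Delta_n\le1$. Exchanging $(x,f,d_1)$ with $(y,g,d_2)$ we obtain $v_n'$ and $\Delta_n'$, with the same $N$ and $\gamma$.

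\begin{lemma}\label{determinant}
If $C$ is not balanced, then $\Delta_n\Delta_n'<e^{-n^2N}$ on $C^N$ for all large $n$.
\end{lemma}

\begin{proof}
We work on $S$. Let $\Gamma$ be the Green function of $\mu_1$. We first show that
\begin{equation}\label{green}
\log\Delta_n(z)\le\sum_{i<j}\Gamma(z_i,z_j)+O(nN)
\end{equation}
uniformly in $z$. Let $\omega$ be the Fubini--Study form. Euclidean norms multiply under the Segre map. So $v_n^*\omega$ is the sum of a form independent of $n$ and of $n+1$ forms $(f^i\circ x)^*\alpha$, where $\alpha$ is one of two fixed smooth forms on $\bP_1$. Each $\alpha$ differs from a multiple of $\mu_f$ by $dd^c$ of a continuous function. Since $(f^i\circ x)^*\mu_f=d_1d^i\mu_1$, we get
\[
v_n^*\omega=(N-1+\gamma)\mu_1+dd^cr_n,\qquad r_n\text{ continuous},\quad\max|r_n|=O(n).
\]
On tuples of distinct points put
\[
u(z)=\log\Delta_n(z)+\sum_ir_n(z_i)-\sum_{i<j}\Gamma(z_i,z_j).
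\]
Fix all entries but $z_i$. Unless it vanishes identically, the determinant vanishes at the $N-1$ other entries and at $\gamma$ further points $\zeta_1,\dots,\zeta_\gamma$, counted with multiplicity. Then $dd^cu=\sum_e\delta_{\zeta_e}-\gamma\mu_1$, so $u$ is a constant plus $\sum_e\Gamma(z_i,\zeta_e)$. In either case
\[
u(z)\le\int u(z)\,d\mu_1(z_i)+\gamma\max\Gamma.
\]
As $\mu_1$ has no atoms, we may apply this to each variable in turn. Using $\Delta_n\le1$ and $\int\Gamma\,d\mu_1=0$, we find
\[
u(z)\le\int u\,d\mu_1^{\otimes N}+N\gamma\max\Gamma\le N\max r_n+N\gamma\max\Gamma.
\]
This proves \eqref{green}.

Now suppose that for infinitely many $n$ some tuple $z$ has $\Delta_n(z)\Delta_n'(z)\ge e^{-n^2N}$. Then each factor is at least $e^{-n^2N}$. Along a subsequence the measures $\nu_n=\frac1N\sum_i\delta_{z_i}$ converge to a probability measure $\nu$. For $T>0$, \eqref{green} gives
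\[
\iint\max(\Gamma,-T)\,d\nu_n\,d\nu_n\ge\frac2{N^2}\sum_{i<j}\Gamma(z_i,z_j)-\frac TN\ge-\frac{O(n^2)+T}N.
\]
Let $n\to\infty$ and then $T\to\infty$. We obtain $\iint\Gamma\,d\nu\,d\nu\ge0$, so $\nu=\mu_1$ by \eqref{energy}. The same argument for $\Delta_n'$ gives $\nu=\mu_2$. Hence $C$ is balanced.
\end{proof}

\subsection{An application of the product formula}

\begin{proposition}\label{boundedheight}
Let $\bbphi$ and $\bc$ be as in Theorem \ref{uniform}, and let $h_0>0$. There are $\epsilon,M>0$ such that \eqref{count} holds for all but finitely many $t\in B_0(\Qbar)$ with $h(t)\le h_0$.
\end{proposition}

\begin{proof}
Otherwise there are distinct $t_1,t_2,\dots$ of height at most $h_0$ such that $\cC_{t_m}$ has more than $m$ points of canonical height less than $1/m$. Let $k\subset\bC$ be a number field over which $B$, $B_0$, $w$, $\Phi$ and $\cC$ are defined. Let $\rho_m$ be the uniform probability measure on the conjugates of $t_m$ over $k$. We may assume that $\rho_m$ converges to a probability measure $\rho$ on $B(\bC)$.

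Given $b\in B(\Qbar)$, choose a non-constant $a\in k(B)$ vanishing at $b$. The heights $h(a(t_m))$ are bounded, and $a(t_m)\neq0$ for large $m$. So $\int\log^+|1/a|\,d\rho_m$ stays bounded, which gives $\rho(\{b\})=0$. As $B(\Qbar)$ is countable, $\rho$-almost every $t$ is transcendental.

A transcendental $t$ defines an embedding $K\to\bC$ that takes $(\bbphi,\bc)$ to $(\Phi_t,\cC_t)$. Thus $\cC_t$ is not weakly special, and by Proposition \ref{rigidity} it is not balanced. By Lemma \ref{determinant}, $t$ belongs to
\[
U_n=\{t\in B_0(\bC):\Delta_n\Delta_n'<e^{-n^2N}\text{ on }\cC_t^N\}
\]
for all large $n$. Hence $\rho(U_n)\to1$. The set $U_n$ is open, since $\Delta_n\Delta_n'$ is continuous in $(t,z)$ and $\cC\to B_0$ is proper. So for each large $n$ we can fix $m>2(N+\gamma)$ with $\rho_m(U_n)>1/2$.

A hyperplane contains $v_n(z)$ for fewer than $N+\gamma$ points $z\in\cC_{t_m}$, and likewise for $v_n'$. We can therefore pick $z_1,\dots,z_N$ one at a time among the small points of $\cC_{t_m}$ so that both determinants are non-zero. Let $L\supset k$ be a number field over which $t_m$ and the $z_i$ are defined. Apply the product formula to the two determinants, and bound them at the finite places by the ultrametric inequality. This gives
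\[
\frac1{[L:\bQ]}\sum_{\sigma:L\to\bC}-\log(\Delta_n\Delta_n')(\sigma z)\le\sum_{i=1}^N\bigl(h(v_n(z_i))+h(v_n'(z_i))\bigr)+N\log N.
\]
Here the term indexed by $\sigma$ is formed with the conjugate vectors, and $N\log N$ accounts for the difference between the Euclidean and the maximum norm.

All terms on the left are non-negative. Those with $\sigma|_k=\mathrm{id}$ and $\sigma(t_m)\in U_n$ exceed $n^2N$. So the left side is at least $n^2N/(2[k:\bQ])$. On the other hand, $\hat h_{\Phi_{t_m}}(z_i)<1/m<d^{-n}$. By \eqref{CS}, the coordinates of $z_i$ and their first $n$ iterates have height bounded independently of $n$ and $m$. In view of \eqref{monomials}, the right side is $O(nN)$. This is impossible for large $n$.
\end{proof}

\begin{corollary}\label{MM}
An irreducible curve $\bc\subset\bP_1^2$ over $K$ that contains infinitely many $\bbphi$-preperiodic points of $\bP_1^2(\Kbar)$ is weakly $\bbphi$-special.
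\end{corollary}

\begin{proof}
If not, take $M$ from Proposition \ref{boundedheight} with $h_0=1$. Any $M+1$ of these points specialize to distinct preperiodic points of $\cC_t$ for all but finitely many $t$. As infinitely many $t$ have $h(t)\le1$, this contradicts \eqref{count}.
\end{proof}

\section{Geometric height zero and two height inequalities}\label{geometric}

\subsection{Slicing at a preperiodic point}
Let $\bbpsi=(\bbf_1,\dots,\bbf_\ell)$ be any split endomorphism over $K$. In this subsection and the next we extend $K$ whenever convenient.

\begin{proposition}\label{slice}
Let $\ell\ge2$ and let $\bX\subset\bP_1^\ell$ be an irreducible hypersurface with $\lambda(\bX)=0$. Let $a$ be $\bbf_1$-preperiodic, with $\bX\ne\{z_1=a\}$. If $\bY\subset\bP_1^{\ell-1}$ is an irreducible hypersurface and $\{a\}\times\bY\subset\bX$, then $\lambda(\bY)=0$.
\end{proposition}

\begin{proof}
Suppose that $\bbf_1^e(a)$ has period $p$, and let $\tau$ be a M\"obius map sending this point to $0$. Then $F=\tau\circ\bbf_1^p\circ\tau^{-1}$ fixes $0$. We claim that for large $n$ there is a non-zero polynomial $A$ over $\Qbar$, of degree at most one in each of $n$ variables, such that
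\begin{equation}\label{auxiliary}
A(\xi,F(\xi),\dots,F^{n-1}(\xi))\in K(\xi)
\end{equation}
vanishes to order at least $n^2$ at $\xi=0$.

Write $F=\xi A_1/(1+\xi A_2)$ with $A_1,A_2\in K[\xi]$. Let $D$ be an effective divisor on $B$ that bounds the poles of their coefficients. The series $\sum_jc_j\xi^j$ with $c_j\in H^0(B,\mathcal O(ijD))$ for all $j$ form a $\Qbar$-algebra $R_i$, and $F\in R_1$. If $G\in R_i$ has no constant term, then $F\circ G\in R_{i+1}$, because its coefficient of $\xi^j$ involves only coefficients of $F$ of index at most $j$. Hence \eqref{auxiliary} lies in $R_n$. The required vanishing thus imposes at most $\sum_{j<n^2}(nj\deg D+1)=O(n^5)$ linear conditions over $\Qbar$ on the $2^n$ coefficients of $A$. This proves the claim.

By Lemma \ref{digits} the function \eqref{auxiliary} is not zero. Since $z_1$ is non-constant on $\bX$, substituting $\xi=\tau(\bbf_1^e(z_1))$ gives a non-zero rational function $\phi$ on $\cX$. Choose a prime divisor of the normalization of $\cX$ above the closure of $\{a\}\times\bY$, and let $\operatorname{ord}$ be its valuation. Then $\operatorname{ord}\phi\ge n^2$, and the residue field contains $\Qbar(\cY)$.

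Put $\psi_m=(\bbf_2^m(z_2),\dots,\bbf_\ell^m(z_\ell))$. If $[\psi_m]_\cY>0$, then $\operatorname{ord}$ is trivial on $\Qbar(\psi_m)$ and has residue degree at least $[\psi_m]_\cY$ over that field. Counting the zeros of $\phi$ and using \eqref{multilinear}, we get in all cases
\[
n^2[\psi_m]_\cY\le[\phi,\psi_m]_\cX\le\sum_{i<n}[\tau(\bbf_1^{e+ip}(z_1)),\psi_m]_\cX\le c\,d^{m(\ell-1)}\sum_{i<n}(1+d^{e+ip-m}).
\]
The last step uses \eqref{functorial} for $\tau$, Lemma \ref{growth} and $\lambda(\bX)=0$, and $c$ is independent of $m$ and $n$. Divide by $d^{m(\ell-1)}$ and let $m\to\infty$. The result is $n^2\lambda(\bY)\le cn$ for all large $n$.
\end{proof}

\subsection{The geometric Bogomolov theorem}
We next recover the cases of \cite[Theorems 4.1 and 4.3]{MS} that we need.

\begin{proposition}\label{geomcurve}
Let $\bbphi$ and $\bc$ be as in Theorem \ref{uniform}. If $\lambda(\bc)=0$, then both are defined over $\Qbar$ after a M\"obius change of each coordinate over $\Kbar$.
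\end{proposition}

\begin{proof}
There are infinitely many $(a,b)\in\bc(\Kbar)$ with $a$ preperiodic for $\bbf$. Each has $\lambda(\{b\})=0$ by Proposition \ref{slice}. If $\bbg$ were not isotrivial, these points would be preperiodic by Theorem \ref{baker}, contrary to Corollary \ref{MM}. So $\bbg$ is isotrivial, and by symmetry so is $\bbf$. Change coordinates so that $\bbf,\bbg\in\Qbar(z)$. By \eqref{functorial} this does not affect $\lambda(\{b\})$, which now equals $\deg b$. Thus $a$ and $b$ are constant. Having infinitely many points over $\Qbar$, the curve $\bc$ is defined over $\Qbar$.
\end{proof}

\begin{proposition}\label{geomhyper}
If $\bbpsi$ is isotrivial-free, then every irreducible hypersurface $\bX\subset\bP_1^\ell$ with $\lambda(\bX)=0$ is preperiodic.
\end{proposition}

\begin{proof}
We begin with a remark. Suppose that all $\bbf_i$ are exceptional, that $\bX$ is the image of a coset $H\subset\prod_iG_{\bbf_i}$, and that $\bX$ has a preperiodic point. Then $H$ contains a torsion point. As $\bbpsi^2$ lifts to multiplication by $d$, it follows that $\bX$ is preperiodic.

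We argue by induction on $\ell$. The case $\ell=1$ is Theorem \ref{baker}. If the equation of $\bX$ omits a variable, say $\bX=\bP_1\times\bY$, then $\lambda(\bY)=0$ by Proposition \ref{slice} and we are done. So assume that every variable occurs. If $\ell=2$, then Proposition \ref{slice} and Theorem \ref{baker} give infinitely many preperiodic points on $\bX$. Corollary \ref{MM} and the remark then apply.

Let $\ell\ge3$. Order the coordinates so that $\bbf_\ell$ is ordinary unless all the maps are exceptional, and embed $\Kbar$ in $\bC$. The set $\prod_{i<\ell}J_{\bbf_i}$ is Zariski dense in $\bP_1^{\ell-1}$. So there is a polydisc $D_1\times\dots\times D_{\ell-1}$ centered on it over which $\bX$ contains a graph $z_\ell=s(z_1,\dots,z_{\ell-1})$, with all partial derivatives of $s$ nowhere zero.

Let $a\in D_2\times\dots\times D_{\ell-1}$ have preperiodic coordinates. Freeze these coordinates one at a time. At each stage the Zariski closure of the remaining graph is a component of a slice of the previous closure, so it has geometric height zero by Proposition \ref{slice}. We end with an irreducible curve $C_a\subset\bP_1^2$, with dominant projections, that contains the graph of $s(\cdot,a)$. By the case $\ell=2$ it is preperiodic and has preperiodic points. By Proposition \ref{rigidity} it is balanced, so
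\begin{equation}\label{slicemeasure}
s(\cdot,a)^*\mu_{\bbf_\ell}=c_a\,\mu_{\bbf_1}|_{D_1}.
\end{equation}
The bidegree of $C_a$ is bounded, so $c_a>0$ takes only finitely many values.

If $\bbf_\ell$ is ordinary, Lemma \ref{finite} leaves only finitely many functions $s(\cdot,a)$. This is absurd, since preperiodic points accumulate at the center of $D_2$ and $\partial s/\partial z_2\ne0$.

Hence all $\bbf_i$ are Latt\`es maps, and their preperiodic points are dense in $\bP_1(\bC)$. After moving and shrinking the polydisc, $s$ lifts through the maps $\theta_{\bbf_i}$ to a holomorphic function $\tilde s$. By \eqref{slicemeasure}, $|\partial\tilde s/\partial z_1|$ takes finitely many values on a dense set. So $\partial\tilde s/\partial z_1$ is constant. The same holds for the other variables, and $\tilde s$ is affine. As in the proof of Proposition \ref{rigidity}, $\bX$ is then the image of a coset, and the remark finishes the proof.
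\end{proof}

\subsection{Height inequalities}

\begin{lemma}\label{quasi}
Let $V$ be an irreducible variety of dimension $r\ge1$ and $u_0,\dots,u_r$ rational functions on $V$, all defined over a number field $k$. Let $\delta_i$ be the bracket of the $r$ functions other than $u_i$. Suppose that $\delta_0>0$, and put $\vartheta=\max_{i\ge1}\delta_i/\delta_0$. Then there is a constant $\kappa$ such that
\[
h(u_0)\le4r\vartheta\sum_{i=1}^rh(u_i)+\kappa
\]
at all algebraic points of a dense open subset of $V$. If the points where $h(u_0),\dots,h(u_r)\le\eta$ are Zariski dense, then one can take $\kappa=c(1+\vartheta)(1+\eta)$, with $c$ depending only on $r$ and $k$.
\end{lemma}

\begin{proof}
Let $R(T_0,\dots,T_r)$ be the irreducible relation between the $u_i$, and $D_i$ its degree in $T_i$. Then $\delta_i=D_i\,[\Qbar(V):\Qbar(u_0,\dots,u_r)]$. So $D_0\ge1$, and $D_i\le\vartheta D_0$ for $i\ge1$.

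Let $\mathcal P_j$ be the space of polynomials of degree less than $jD_0$ in $T_0$ and at most $4rD_i$ in $T_i$ for $i\ge1$. Its dimension is $jJ$, where $J=D_0\prod_{i\ge1}(4rD_i+1)$. The multiples of $R$ in $\mathcal P_3$ form a space of dimension
\[
2D_0\prod_{i\ge1}\bigl((4r-1)D_i+1\bigr)\ge2J\Bigl(1-\frac1{4r}\Bigr)^r\ge\frac{3J}2.
\]
So the image of $\mathcal P_3$ in $\Qbar(V)$ has dimension at most $3J/2$, and
\[
E=\{(A_1,A_2)\in\mathcal P_1^2:A_1(u)=u_0^{2D_0}A_2(u)\}
\]
has dimension at least $J/2$. Take a non-zero pair in $E$, and let $h_A$ be the height of its vector of coefficients. No non-zero element of $\mathcal P_1$ is divisible by $R$, so $A_2(u)\ne0$. At points where the $u_i$ are regular and $A_2(u)$ does not vanish,
\[
2D_0h(u_0)=h\bigl(A_1(u):A_2(u)\bigr)\le D_0h(u_0)+4r\sum_{i\ge1}D_ih(u_i)+h_A+\log J.
\]
This is the inequality, with $\kappa=(h_A+\log J)/D_0$.

For the last assertion put $D=3D_0+4r\sum_{i\ge1}D_i$, so that $\log(2J)\le D\le(3+4r^2\vartheta)D_0$. The space $E$ is defined over $k$. It is cut out by evaluating its defining identity at the points of the given dense set where the $u_i$ are regular. These linear forms have height at most $D\eta$. By Theorem \ref{siegel} we can choose the pair with $h_A\le3D(\eta+1)+c_k$.
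\end{proof}

\begin{proposition}\label{inequality}
Let $\bbpsi$ be any split endomorphism of $\bP_1^\ell$ over $K$, and $\bX$ an irreducible hypersurface with $\lambda(\bX)>0$. There are $h_0>0$ and a dense open set $\mathcal U\subset\cX$ such that $h(t)\le h_0$ whenever $Q=(t,z)\in\mathcal U(\Qbar)$ and $\hat h_\Psi(Q)\le1$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{quasi} on $\cX$ to $u_0=w$ and $u_i=\bbf_i^m(z_i)$. By Lemma \ref{growth}, for large $m$ we have $\delta_0\ge\lambda(\bX)d^{m\ell}/2$ and $\vartheta=O(d^{-m})$. Together with \eqref{CS} this gives
\[
h(t)\le c\,\hat h_\Psi(Q)+c\,d^{-m}(1+h(t))+\kappa_m
\]
on a dense open set, with $c$ independent of $m$. Fix $m$ with $c\,d^{-m}\le1/2$.
\end{proof}

\section{Proofs of the uniform and relative theorems}\label{final}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that $\lambda(\bc)>0$, and take $h_0$ and $\mathcal U\subset\cC$ from Proposition \ref{inequality}. The complement of $\mathcal U$ has dimension at most one, so it meets all but finitely many fibers in a bounded number of points. When $h(t)>h_0$, it contains every point of $\cC_t$ of canonical height at most $1$. The parameters with $h(t)\le h_0$ are covered by Proposition \ref{boundedheight}.

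Suppose that $\lambda(\bc)=0$. By Proposition \ref{geomcurve}, all but finitely many of the pairs $(\Phi_t,\cC_t)$ are conjugate to each other over $\Qbar$. The left side of \eqref{count} is the same for all of these, and Proposition \ref{boundedheight} bounds it for one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
We first reduce to a hypersurface, following \cite{GNY2}. Let $e=\dim\bX<\ell$, and order the coordinates so that $\bX$ dominates the product $\bP_1^e$ of the first $e$ factors. For $j>e$ let $p_j$ be the projection to the coordinates $1,\dots,e,j$, so that $\bX_j=p_j(\bX)$ is a hypersurface. The variety $\bbpsi^n(\bX)$ lies in $\bigcap_jp_j^{-1}(p_j(\bbpsi^n(\bX)))$. This intersection has finite generic fiber over $\bP_1^e$, so $\bbpsi^n(\bX)$ is one of its components. If every $\bX_j$ were preperiodic, there would be only finitely many such intersections, and $\bX$ would be preperiodic. Projection does not increase heights and preserves density in the image. So we may replace $\bX$ by a non-preperiodic $\bX_j$. Then $\lambda(\bX)>0$ by Proposition \ref{geomhyper}.

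Take $h_0$ and $\mathcal U\subset\cX$ from Proposition \ref{inequality}. For this $h_0$, let $\epsilon$ and $M$ be as in Proposition \ref{boundedheight}, and let $T$ be the finite set of exceptions there. By flatness, $V=\cC\times_{B_0}\cX$ is the closure of $\bc\times\bX$. It is irreducible of dimension $\ell+1$. Assume that the theorem fails. Then for every $m$ the set
\[
\Sigma_m=\{(P,Q)\in V(\Qbar):\hat h_\Phi(P)+\hat h_\Psi(Q)<d^{-m},\ Q\in\mathcal U,\ t\notin T\}
\]
is Zariski dense, where $t$ denotes the parameter below $(P,Q)$. On $\Sigma_m$ we have $h(t)\le h_0$.

Apply Lemma \ref{quasi} on $V$ to
\[
u_0=\bbg^m(y),\qquad u_1=\bbf^m(x),\qquad u_{i+1}=\bbf_i^m(z_i)\quad(1\le i\le\ell).
\]
These functions are defined over a number field independent of $m$. By Lemma \ref{growth}, all $\delta_i$ are $O(d^{m(\ell+1)})$. Since $\bbf^m(x)$ has degree $d_1d^m$ on $\bc$, for large $m$ we also have
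\[
\delta_0=d_1d^m\,[\bbf_1^m(z_1),\dots,\bbf_\ell^m(z_\ell)]_\cX\ge\tfrac12\lambda(\bX)\,d^{m(\ell+1)}.
\]
So $\vartheta$ is bounded. By \eqref{CS} there is $\eta$, independent of $m$, such that $h(u_i)\le\eta$ whenever $h(t)\le h_0$ and the corresponding coordinate has canonical height at most $d^{-m}$. This applies to all $u_i$ on $\Sigma_m$. We obtain a constant $c$ independent of $m$, and dense open sets $V_m\subset V$ on which
\begin{equation}\label{transfer}
h(u_0)\le c\bigl(1+h(u_1)+\dots+h(u_{\ell+1})\bigr).
\end{equation}

Choose $(P,Q)\in\Sigma_m\cap V_m$, above the parameter $t$. We keep $Q$ and move $P$. The irreducible curve $\cC_t\times\{Q\}$ meets $V_m$, so all but finitely many of its points lie in $V_m$. Hence there are infinitely many $P'=(x',y')\in\cC_t(\Qbar)$ with $(P',Q)\in V_m$ and $x'$ preperiodic for $f_t$. At these points $h(u_i)\le\eta$ for $i\ge1$. By \eqref{transfer} and \eqref{CS},
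\[
\hat h_{\Phi_t}(P')=\hat h_{g_t}(y')\le c'd^{-m},
\]
with $c'$ independent of $m$. For large $m$, the curve $\cC_t$ thus has infinitely many points of height less than $\epsilon$. Since $h(t)\le h_0$ and $t\notin T$, this contradicts Proposition \ref{boundedheight}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker1} M. Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. \textbf{13} (2006), 245--257.

\bibitem{Baker2} M. Baker, \emph{A finiteness theorem for canonical heights attached to rational maps over function fields}, J. Reine Angew. Math. \textbf{626} (2009), 205--233.

\bibitem{BR} M. Baker and R. Rumely, \emph{Equidistribution of small points, rational dynamics, and potential theory}, Ann. Inst. Fourier \textbf{56} (2006), 625--688.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

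\bibitem{BV} E. Bombieri and J. Vaaler, \emph{On Siegel's lemma}, Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{CS} G. Call and J. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{DKY} L. DeMarco, H. Krieger and H. Ye, \emph{Common preperiodic points for quadratic polynomials}, J. Mod. Dyn. \textbf{18} (2022).

\bibitem{DM24} L. DeMarco and N. M. Mavraki, \emph{Dynamics on $\bP^1$: preperiodic points and pairwise stability}, Compos. Math. \textbf{160} (2024); arXiv:2212.13215.

\bibitem{DM26} L. DeMarco and N. M. Mavraki, \emph{Dynamical relations on $\bP^1$, higher bifurcations, and arithmetic bigness}, arXiv:2610.40147.

\bibitem{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

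\bibitem{Faltings} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. \textbf{119} (1984), 387--424.

\bibitem{GNY1} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for split rational maps}, J. Eur. Math. Soc. \textbf{21} (2019); arXiv:1511.06081.

\bibitem{GNY2} D. Ghioca, K. D. Nguyen and H. Ye, \emph{The dynamical Manin--Mumford conjecture and the dynamical Bogomolov conjecture for endomorphisms of $(\bP^1)^n$}, Compos. Math. \textbf{154} (2018); arXiv:1705.04873.

\bibitem{Habegger} P. Habegger, \emph{Quasi-equivalence of heights and Runge's theorem}, arXiv:1608.04206.

\bibitem{JX1} Z. Ji and J. Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem{JX2} Z. Ji and J. Xie, \emph{A proof of DAO}, arXiv:2612.28537.

\bibitem{JY} Z. Ji and J. W. Yap, \emph{Non-archimedean rigidity and the uniform dynamical Manin--Mumford for $(\bP^1)^n$}, arXiv:2610.40152.

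\bibitem{Levin} G. Levin, \emph{Symmetries on Julia sets}, Math. Notes \textbf{48} (1990), 1126--1131.

\bibitem{LP} G. Levin and F. Przytycki, \emph{When do two rational functions have the same Julia set?}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2179--2190.

\bibitem{Looper} N. Looper, \emph{Arakelov--Green's functions for dynamical systems on projective varieties}, arXiv:2404.06981.

\bibitem{MS} N. M. Mavraki and H. Schmidt, \emph{On the dynamical Bogomolov conjecture for families of split rational maps}, arXiv:2201.10455.

\bibitem{MSW} N. M. Mavraki, H. Schmidt and R. Wilms, \emph{Height coincidences in products of the projective line}, arXiv:2208.01597.

\bibitem{Milnor} J. Milnor, \emph{On Latt\`es maps}, in: Dynamics on the Riemann sphere, Eur. Math. Soc., 2006, 9--43.

\bibitem{Ueda} T. Ueda, \emph{Fatou sets in complex dynamics on projective spaces}, J. Math. Soc. Japan \textbf{46} (1994), 545--555.

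\bibitem{Yap} J. W. Yap, \emph{Quantitative equidistribution of small points for canonical heights}, arXiv:2410.21679.

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\end{thebibliography}
\end{document}
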